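\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\alph*),font=\normalfont}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Degree bounds for generators of matrix rings over Leavitt algebras by the Euclidean algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Khanh and Thanh that, for $d$ coprime to $n-1$, the algebra $M_d(L_K(1,n))$ is generated by $n$ matrices of degree at most $2$ and their adjoints, with the Leavitt relations holding among them. The proof shows further that the degrees $0$, $1$ and $2$ suffice. Matrices over the Cohn algebra act on an ordered forest of $d$ infinite $n$-ary trees, and the degree bound follows from one order condition on this action. The condition passes from $(n,d)$ to $(n,d+n-1)$ and to $(n+d,d)$, so the Euclidean algorithm completes the argument.
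\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $K$ be a field and let $n\ge2$. The Leavitt algebra $R=L_K(1,n)$, viewed as the Leavitt path algebra of the rose with $n$ petals, is presented as a unital $K$-algebra by edges $e_1,\ldots,e_n$, ghost edges $e_1^*,\ldots,e_n^*$, and the relations
$$
\text{(CK1)}\quad e_i^*e_j=\delta_{ij}1
\qquad\text{and}\qquad
\text{(CK2)}\quad\sum_{i=1}^ne_ie_i^*=1.
$$
A \emph{path} is a word $\alpha$ in the edges, and $|\alpha|$ is its length. The empty path is $1$. Exchanging $e_i$ with $e_i^*$ defines a $K$-linear involution of $R$, which extends to matrices by $(T^*)_{pq}=(T_{qp})^*$. We grade $R$ by $\deg e_i^*=1$ and $\deg e_i=-1$, and write $R_t$ for the component of degree $t$.

Abrams, \'Anh and Pardo \cite[Th.~4.14]{AAP} showed that $M_d(R)$ is isomorphic to $R$ exactly when $\gcd(d,n-1)=1$. A streamlined form of their argument was given by Dicks and Mart\'inez-P\'erez \cite[Sec.~3]{DMP}. In both versions the images of the ghost edges have entries of degree up to $d-1$. Khanh and Thanh \cite[Th.~1.1]{KT} lowered this bound to $2$, which settled a question from \cite[Sec.~6]{AAP}. We prove their theorem in the following sharper form.

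\begin{theorem}\label{thm:main}
Let $R=L_K(1,n)$, where $K$ is any field and $n\ge2$, and let $d\ge1$ be coprime to $n-1$. Then there are $X_1,\ldots,X_n\in M_d(R_0\oplus R_1\oplus R_2)$ which, together with their adjoints $Y_i=X_i^*$, generate the $K$-algebra $M_d(R)$ and satisfy
$$
X_iY_j=\delta_{ij}I_d\quad\text{and}\quad\sum_{i=1}^nY_iX_i=I_d.
$$
The entries of the $Y_i$ lie in $R_{-2}\oplus R_{-1}\oplus R_0$.
\end{theorem}

The statement in \cite{KT} differs only in allowing the $X_i$ to have components of negative degree. Its proof counts the leaves of trees colored by the partition of \cite{AAP}, moves the bound through a residue class modulo $n-1$ by a lifting lemma, and covers all classes by two constructions and an arithmetic case analysis. The proof below needs none of these steps. It also does not assume the isomorphism $R\cong M_d(R)$, which it recovers in Remark~\ref{rem:iso}.

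We argue by induction along the Euclidean algorithm for the pair $(n-1,d)$. This scheme has a precedent in the work of Gorazd \cite{Gorazd}, who follows the Euclidean algorithm with moves on gluing diagrams to construct the isomorphisms of Higman--Thompson groups whose existence Pardo \cite{Pardo} had deduced from \cite{AAP}. Our contribution is an induction hypothesis that controls the degrees.

Section~\ref{sec:forest} drops (CK2), lets the resulting matrices act on an ordered forest, and states this hypothesis. Its main requirement is that $Y_i$ send each vertex $x$ to a vertex strictly between $x$ and the first grandchild of $x$. Section~\ref{sec:steps} contains the two induction steps, and Section~\ref{sec:proof} deduces the theorem.

\section{The Cohn algebra and the ordered forest}\label{sec:forest}

The Cohn algebra $C_n$ has the same generators as $R$, subject to (CK1) alone. Its involution and grading are defined as for $R$, and it is spanned by the monomials $\alpha\beta^*$, where $\alpha$ and $\beta$ are paths. The algebra $R$ is the quotient of $C_n$ by the ideal generated by
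$$
\pi_n=1-\sum_{i=1}^ne_ie_i^*.
$$
For $d\ge1$, let $J_{n,d}$ be the kernel of $M_d(C_n)\to M_d(R)$, and let $E_{pq}$ be the matrix units.

Take symbols $\rho_1,\ldots,\rho_d$, called \emph{roots}, and put
$$
F_{n,d}=\{\rho_p\alpha:1\le p\le d,\ \alpha\text{ a path in }e_1,\ldots,e_n\}.
$$
These words are the \emph{vertices} of a forest in which $x$ has children $xe_1,\ldots,xe_n$. The \emph{depth} of $x=\rho_p\alpha$ is $|x|=|\alpha|$.

The algebra $C_n$ acts on the vector space whose basis is the set of paths. The edge $e_i$ sends $\lambda$ to $e_i\lambda$, while $e_i^*$ sends $e_i\lambda$ to $\lambda$ and kills every other path, including the empty one. Identify columns of $d$ such vectors with linear combinations of vertices, so that $\rho_p\alpha$ is the path $\alpha$ in coordinate $p$. Then $M_d(C_n)$ acts by
\begin{equation}\label{eq:action}
(\alpha\beta^*E_{pq})(x)=
\begin{cases}
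\rho_p\alpha\lambda,&x=\rho_q\beta\lambda\text{ for a path }\lambda,\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
Rectangular matrices act between two forests by the same formula. In the basis of vertices, $T^*$ acts as the transpose of $T$. For $x=\rho_p\alpha$ and $y=\rho_q\beta$, put
$$
\varepsilon_{x,y}=\alpha\pi_n\beta^*E_{pq}.
$$

This action is the algebraic form of the Fock representation, and the next lemma is standard; compare \cite[Sec.~1.5]{AAS} and, for $C^*$-algebras, \cite[Sec.~3]{Cuntz}.

\begin{lemma}\label{lem:action}
The elements $\alpha\beta^*E_{pq}$ form a basis of $M_d(C_n)$, and the action \eqref{eq:action} is faithful. The elements $\varepsilon_{x,y}$ span $J_{n,d}$. Each $\varepsilon_{x,y}$ sends $y$ to $x$ and kills all other vertices.
\end{lemma}

\begin{proof}
In a nontrivial linear combination of the $\alpha\beta^*E_{pq}$, choose a term with nonzero coefficient and least $|\beta|$, and apply the combination to $\rho_q\beta$. Only the terms with this $q$ and this $\beta$ contribute, and they give distinct vertices. The combination therefore acts nontrivially, which proves the first assertion. Since $e_i^*\pi_n=0=\pi_ne_i$, the ideal generated by $\pi_n$ is spanned by the $\alpha\pi_n\beta^*$, which proves the second. The third holds because $\pi_n$ fixes the empty path and kills all others.
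\end{proof}

Order the vertices first by depth and then lexicographically, with $\rho_1<\cdots<\rho_d$ and $e_1<\cdots<e_n$. Each vertex has finitely many predecessors, and $x<y$ implies $x\lambda<y\lambda$ for every path $\lambda$.

\begin{lemma}\label{lem:order}
If $x<y<xe_1^2$, then $x\lambda<y\lambda<x\lambda e_1^2$ for every path $\lambda$.
\end{lemma}

\begin{proof}
Only the second inequality needs proof. If $|y|\le|x|+1$, it follows by comparing depths. Otherwise $y=y'e_je_k$ with $|y'|=|x|$, and $y'e_1^2\le y<xe_1^2$ forces $y'<x$. The vertices $y\lambda$ and $x\lambda e_1^2$ then have equal depth and begin with $y'$ and $x$, respectively, so the former is smaller.
\end{proof}

We call $(Y_1,\ldots,Y_n)$ in $M_d(C_n)$ an \emph{admissible family of type $(n,d)$} if the following conditions hold.
\begin{enumerate}[leftmargin=*]
\item Each $Y_i$ sends vertices to vertices, and $(i,x)\mapsto Y_i(x)$ is a bijection from $\{1,\ldots,n\}\times F_{n,d}$ onto the set of nonroot vertices.
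\item $x<Y_i(x)<xe_1^2$ for every $i$ and every vertex $x$.
\item The $Y_i$, their adjoints and $J_{n,d}$ generate $M_d(C_n)$. Equivalently, the images of the $Y_i$ and $Y_i^*$ generate $M_d(R)$.
\end{enumerate}

\section{Adding rows and adding edges}\label{sec:steps}

To increase $d$, we delete the least root and regard its $n$ children as new roots. Over $R$ this is the usual isomorphism $M_d(R)\cong M_{d+n-1}(R)$; see \cite[Prop.~1.1(1)]{AAP} and the expansions in \cite[Lem.~3.1]{KT}. Before deleting the root, we exchange a few values of the $Y_i$ so that its images are exactly its children.

\begin{proposition}\label{prop:rows}
If there is an admissible family of type $(n,d)$, then there is one of type $(n,d+n-1)$.
\end{proposition}

\begin{proof}
Let $(Y_1,\ldots,Y_n)$ be admissible and let $\rho=\rho_1$ be the least vertex. We first arrange that
\begin{equation}\label{eq:normal}
Y_i(\rho)=\rho e_i\qquad\text{for }1\le i\le n.
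\end{equation}
Suppose that $i$ is the least index for which this fails, and put $z=Y_i(\rho)$. The $n$ smallest nonroot vertices are $\rho e_1<\cdots<\rho e_n$, so (a) gives $\rho e_i<z$. Also by (a), $\rho e_i=Y_j(x)$ for some pair $(j,x)$, and this pair is not $(k,\rho)$ for any $k\le i$. Exchange the two values, so that now $Y_i(\rho)=\rho e_i$ and $Y_j(x)=z$. This amounts to adding
$$
\varepsilon_{\rho e_i,\rho}-\varepsilon_{z,\rho}\ \text{ to }Y_i
\qquad\text{and then}\qquad
\varepsilon_{z,x}-\varepsilon_{\rho e_i,x}\ \text{ to }Y_j.
$$
The exchange preserves (a), and it preserves (c) because both corrections lie in $J_{n,d}$. Condition (b) for the old values and the minimality of $\rho$ give
$$
\rho\le x<\rho e_i<z<\rho e_1^2\le xe_1^2,
$$
which is (b) for both new values. After at most $n$ exchanges, \eqref{eq:normal} holds.

Put $d'=d+n-1$ and consider the $d\times d'$ matrix
$$
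U=\begin{pmatrix}0&e_1&\cdots&e_n\\ I_{d-1}&0&\cdots&0\end{pmatrix},
\qquad\text{with}\quad U^*U=I_{d'}\quad\text{and}\quad UU^*=I_d-\pi_nE_{11}.
$$
It sends the roots of $F_{n,d'}$ to $\rho_2,\ldots,\rho_d,\rho e_1,\ldots,\rho e_n$, in that order, and $U(x\lambda)=U(x)\lambda$. It is therefore a bijection $F_{n,d'}\to F_{n,d}\setminus\{\rho\}$, with inverse given by $U^*$. The vertices of depth $\ell$ are sent in order to those of depth $\ell$ below $\rho_2,\ldots,\rho_d$, followed by those of depth $\ell+1$ below $\rho$. Hence the bijection preserves the order.

Set $Y_i'=U^*Y_iU$. By (a) and \eqref{eq:normal}, the values $Y_i(x)$ with $x\ne\rho$ run once through the vertices other than $\rho_1,\ldots,\rho_d,\rho e_1,\ldots,\rho e_n$. These correspond under $U$ to the nonroot vertices of $F_{n,d'}$, so the $Y_i'$ satisfy (a). They satisfy (b) because $U$ preserves the order and $U(xe_1^2)=U(x)e_1^2$. Finally, $\pi_n$ vanishes in $R$, so $T\mapsto U^*TU$ is a $*$-isomorphism $M_d(R)\to M_{d'}(R)$. This gives (c).
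\end{proof}

To increase $n$, we keep the given matrices and add $d$ new ones, each having the $d$ new edges as its only nonzero row.

\begin{proposition}\label{prop:edges}
If there is an admissible family of type $(n,d)$, then there is one of type $(n+d,d)$.
\end{proposition}

\begin{proof}
Put $m=n+d$. By Lemma~\ref{lem:action}, we may regard $M_d(C_n)$ as a subalgebra of $M_d(C_m)$. Extend an admissible family $(Y_1,\ldots,Y_n)$ by
$$
Y_{n+p}=\sum_{q=1}^de_{n+q}E_{pq}\qquad\text{for }1\le p\le d.
$$
Cutting before the first new edge writes each vertex of $F_{m,d}$ uniquely as $x\lambda$, where $x\in F_{n,d}$ and $\lambda$ is empty or begins with one of $e_{n+1},\ldots,e_m$. A vertex of $F_{n,d}$ is a prefix of $x\lambda$ exactly when it is a prefix of $x$. Thus \eqref{eq:action} gives
$$
Y_i(x\lambda)=Y_i(x)\lambda\quad\text{for }i\le n,
\qquad\text{and}\qquad
Y_{n+p}(\rho_q\alpha)=\rho_pe_{n+q}\alpha\quad\text{for }\rho_q\alpha\in F_{m,d}.
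$$
The values of the old matrices run once through the vertices $x\lambda$ in which $x$ is not a root. The values of the new matrices run once through those in which $x$ is a root and $\lambda$ is nonempty. This proves (a). Condition (b) holds for the old matrices by Lemma~\ref{lem:order}, and for the new ones because they increase depth by exactly one.

For (c), let $A$ be the algebra generated by $Y_1,\ldots,Y_m$, their adjoints and $J_{m,d}$. Then
$$
\pi_nE_{pq}=Y_{n+p}Y_{n+q}^*+\pi_mE_{pq}\in A\qquad\text{for all }p,q.
$$
By (a) and (b) for the old family, each nonroot vertex of $F_{n,d}$ is the image of a smaller vertex under one of $Y_1,\ldots,Y_n$. Any $x,y\in F_{n,d}$ can therefore be written as $x=V(\rho_p)$ and $y=W(\rho_q)$, where $V$ and $W$ are possibly empty products of these matrices. Comparing actions on $F_{n,d}$ and using Lemma~\ref{lem:action}, we see that the element $\varepsilon_{x,y}$ of $M_d(C_n)$ satisfies
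$$
\varepsilon_{x,y}=V(\pi_nE_{pq})W^*\in A.
$$
Hence $J_{n,d}\subseteq A$, and (c) for the old family gives $M_d(C_n)\subseteq A$. In particular, $A$ contains all the matrix units. It then contains $e_{n+q}I_d=\sum_{p=1}^dY_{n+p}E_{qp}$ and its adjoint for every $q$, so $A=M_d(C_m)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The two propositions reverse the two subtraction steps of the Euclidean algorithm for $(n-1,d)$, so they reach every coprime pair from the case $d=1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $n+d$ that an admissible family of type $(n,d)$ exists whenever $n\ge2$, $d\ge1$ and $\gcd(d,n-1)=1$. For $d=1$, take $Y_i=e_i$, which sends $\rho_1\alpha$ to $\rho_1e_i\alpha$. For $d\ge2$, coprimality excludes $d=n-1$. If $d>n-1$, apply Proposition~\ref{prop:rows} to a family of type $(n,d-n+1)$. If $d<n-1$, apply Proposition~\ref{prop:edges} to a family of type $(n-d,d)$. In each case the smaller pair satisfies the same hypotheses.

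Let $(Y_1,\ldots,Y_n)$ be admissible of type $(n,d)$. The adjoint $Y_i^*$ sends $Y_i(x)$ to $x$ and kills the vertices outside the image of $Y_i$. By (a) and faithfulness,
$$
Y_i^*Y_j=\delta_{ij}I_d\quad\text{and}\quad\sum_{i=1}^nY_iY_i^*=(1-\pi_n)I_d.
$$
By (b), we have $|x|\le|Y_i(x)|\le|x|+2$. The degree-$t$ component of $Y_i$ sends $x$ into the span of the vertices of depth $|x|-t$. For $t\notin\{0,-1,-2\}$ this component therefore kills every vertex, so it is zero by faithfulness.

Now let $X_i$ be the image of $Y_i^*$ in $M_d(R)$. The quotient map preserves the grading and the involution, and it kills $\pi_n$. Thus the $X_i$ have entries in $R_0\oplus R_1\oplus R_2$ and satisfy the required relations. By (c), they and their adjoints generate $M_d(R)$.
\end{proof}

\begin{example}
For $n=5$ and $d=3$, the induction passes through the types $(2,1)$, $(2,2)$, $(2,3)$ and $(5,3)$. The only exchange occurs at type $(2,2)$, between $Y_2(\rho_1)=\rho_2e_1$ and $Y_1(\rho_2)=\rho_1e_2$. With $\pi_2=1-e_1e_1^*-e_2e_2^*$, the result in $M_3(L_K(1,5))$ is
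$$
Y_1=\begin{pmatrix}e_1\pi_2&0&0\\0&e_1&e_2\\1-\pi_2&0&0\end{pmatrix},
\qquad
Y_2=\begin{pmatrix}e_2&e_1^2&e_1e_2\\0&0&0\\0&0&0\end{pmatrix},
$$
and $Y_{2+p}=e_3E_{p1}+e_4E_{p2}+e_5E_{p3}$ for $p=1,2,3$.
\end{example}

\begin{remark}\label{rem:iso}
By Theorem~\ref{thm:main}, $e_i\mapsto Y_i$ and $e_i^*\mapsto X_i$ define a surjective $*$-homomorphism $R\to M_d(R)$. It is an isomorphism, since $L_K(1,n)$ is simple by a theorem of Leavitt (see \cite[Prop.~1.1(3)]{AAP}). As observed in \cite[Rem.~5.6]{KT}, the relations also force the $2n$ generators to be distinct. Indeed, $X_iY_j=\delta_{ij}I_d$ separates the $X_i$ from one another and the $Y_j$ from one another. Moreover, every $Y_j$ has a left inverse, whereas no $X_i$ has one, because $X_iY_k=0$ and $Y_k\ne0$ for $k\ne i$.
\end{remark}

\section*{Declaration of AI Use}
The argument and the text of this paper were produced by an AI system.

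\end{document}
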